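\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BD}{\mathbb{D}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\ol}[1]{\overline{#1}}

\begin{document}

\title{Vojta's $1+\varepsilon$ Conjecture via the Schwarz Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The following height inequality was proposed by P.~Vojta \cite{V1,V2}.

\begin{conj}[$1+\varepsilon$ Conjecture]\label{CONJ}
Let $X$ be a complex projective surface with only quotient singularities, and
let $\pi: X\to B$ be a flat morphism with connected fibers onto a projective
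curve. Given $\varepsilon>0$, one can find a constant $N_\varepsilon$ such that
all irreducible curves $C\subset X$ with $\pi(C)=B$ satisfy
\begin{equation}\label{E-CONJ}
\omega_{X/B}\cdot C\le (1+\varepsilon)(2g(C)-2)+N_\varepsilon\deg C.
\end{equation}
Here $g(C)$ denotes the geometric genus and $\deg C=X_b\cdot C$ is the degree
of $C$ over $B$.
\end{conj}

\begin{rem}
Such a curve $C$ is an algebraic point on the generic fiber of $\pi$. After
division by $\deg C$, the inequality bounds the canonical height of this point
by $1+\varepsilon$ times its discriminant, plus a constant. The constant is not
allowed to depend on the degree of the point.
\end{rem}

Vojta obtained the coefficient $2+\varepsilon$ in \cite{V2}. The conjecture
itself was proved by K.~Yamanoi \cite{Y}, using Ahlfors' theory of covering
surfaces, and by M.~McQuillan \cite{M}, using the tautological inequality; both
proofs are surveyed in \cite{Ga}. X.~Chen \cite{C} reduced the problem to
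$\BP^1\times B$ and worked with Bergman metrics on the first jet space. Most
recently, K.~Liu, L.~Zhang and S.~Zhang \cite{LZZ} gave a short proof on a
stable model. They graft cusp and annulus metrics into a Hermitian metric on the
total space, and estimate its curvature uniformly near the nodes and the marked
points.

We will give a simpler proof, which covers the log version in \cite{C}. Let
$D\subset X$ be a reduced effective divisor. For an irreducible curve
$C\not\subset D$ with normalization $\nu:\wt C\to X$, let $i_X(C,D)$ be the
cardinality of the set $\nu^{-1}(D)$.

\begin{thm}\label{THM}
Let $\pi:X\to B$ be as in Conjecture \ref{CONJ} and let $D$ be a reduced
effective divisor on $X$. Given $\varepsilon>0$, one can find a constant
$N_\varepsilon$ such that all irreducible curves $C\not\subset D$ with
$\pi(C)=B$ satisfy
\begin{equation}\label{E-THM}
(\omega_{X/B}+D)\cdot C\le
(1+\varepsilon)\big(2g(C)-2+i_X(C,D)\big)+N_\varepsilon\deg C.
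\end{equation}
\end{thm}

The idea is to remove a large number of fibers from $X$, smooth ones included.
Each of them punctures $C$ at most $\deg C$ times, which the error term can
absorb. In return, a holomorphic disk that avoids $D$ and sufficiently many
well distributed fibers is close to a disk in a single fiber, where the Schwarz
lemma applies. This bounds the left side of \eqref{E-THM} by the Poincar\'e
area of the punctured curve, and Gauss--Bonnet gives the right side.

Poincar\'e metrics are used on one fiber at a time, so we never need to know how
they vary or degenerate. There are no jets, currents or curvature computations,
and the only fact about $X$ needed near a node is its equation $xy=t^k$. The
price is that our $N_\varepsilon$ is not explicit. The argument of \cite{LZZ}
yields more: $N_\varepsilon=O(1/\varepsilon)$ as $\varepsilon\to0$, and a
correction term for the zeros of $d\nu$.

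Several ingredients have a history. Bounding the degree of a curve by its
Poincar\'e area is Demailly's argument that hyperbolicity implies algebraic
hyperbolicity \cite{D}. The rescaling in Lemma \ref{LEM-DISK} is due to Brody
\cite{B} and Zalcman \cite{Z}, and its combination with Hurwitz's theorem
follows Green \cite{Gr}. Xie and Yuan \cite{XY} localize heights on the base and
rescale sections to obtain entire curves in fibers. Localization on the base and
the length--area principle, of which \eqref{E-AMGM} is a form, are central to
\cite{Y}. The choice of a Chern form adapted to the vertical directions appears
in \cite{C} and \cite{LZZ}. The latter is the closest to our proof, since it
also works on a stable model, patches over $B$, and ends with Gauss--Bonnet on a
punctured curve.

\section{Reduction to Stable Families}

Since $X$ is normal and $\pi$ is flat, $B$ is smooth. The generic fiber of $\pi$
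is smooth and geometrically connected, and every Weil divisor on $X$ is
$\BQ$-Cartier. We write
\[
L=\omega_{X/B}+D\quad\text{and}\quad e(C)=2g(C)-2+i_X(C,D).
\]
For a finite set $S\subset B$, let
$C_S=\wt C\setminus\nu^{-1}(D\cup\pi^{-1}(S))$. Its topological Euler
characteristic satisfies
\begin{equation}\label{E-CHI}
e(C)\le-\chi(C_S)\le e(C)+|S|\deg C.
\end{equation}
The reduction rests on a standard property of heights.

\begin{lem}\label{LEM-HEIGHT}
Let $p:W\to B$ be a surjective morphism from a normal projective surface, and
let $G$ be a $\BQ$-Cartier divisor on $W$ with a positive multiple that is base
point free on the generic fiber. Then there is a constant $A\ge0$ such that
$G\cdot\Gamma\ge-A\deg\Gamma$ for all irreducible curves $\Gamma\subset W$ with
$p(\Gamma)=B$.
\end{lem}

\begin{proof}
Take finitely many sections generating a Cartier multiple $mG$ on the generic
fiber. They extend to sections of $mG+p^*M$ for some effective divisor $M$ on
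$B$. One of them is nonzero at the generic point of $\Gamma$, so
$(mG+p^*M)\cdot\Gamma\ge0$.
\end{proof}

\begin{rem}
Suppose that $L\cdot X_b\le0$. Then either the generic fiber has genus zero, or
it has genus one and $L$ is trivial on it. In both cases the lemma applies to
$-L$ and gives $L\cdot C\le A\deg C$. As $e(C)\ge-2\deg C$, \eqref{E-THM}
follows. From now on, $L\cdot X_b>0$.
\end{rem}

We call $(X,D)$ a \emph{stable family} over $B$ if $\pi$ is flat and projective
with connected reduced nodal fibers, the general fiber is smooth, $D$ is a sum
of disjoint sections missing the nodes, and $L$ is relatively ample. We use the
stable reduction theorem \cite{DM}, \cite[Theorem 2.7]{K} in the following form:
if $L\cdot X_b>0$, there is a finite cover $B'\to B$ by a smooth connected curve
and a stable family $(X',D')$ over $B'$ whose generic fiber is the base change
of that of $(X,D)$.

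\begin{prop}\label{PROP-RED}
If Theorem \ref{THM} holds for $(X',D')$, then it holds for $(X,D)$.
\end{prop}

\begin{proof}
Choose a finite set $S\subset B$ outside of which $B'\to B$ is unramified and
$(X',D')$ is the pullback of $(X,D)$. Let $S'\subset B'$ be its preimage. Given
$C$, take an irreducible curve $C'\subset X'$ lying over $C$, of degree $k$ over
$C$. Then $\deg C'\le k\deg C$, and $C'_{S'}\to C_S$ is an unramified covering
of degree $k$. By \eqref{E-CHI},
\[
e(C')\le-\chi(C'_{S'})=-k\chi(C_S)\le k\big(e(C)+|S|\deg C\big).
\]
Let $W$ be the normalized graph of $X'\dashrightarrow X$. The pullbacks of
$L'=\omega_{X'/B'}+D'$ and $L$ to $W$ agree on the generic fiber of $W/B'$.
Lemma \ref{LEM-HEIGHT}, applied to their difference, gives
\[
k\,(L\cdot C)\le L'\cdot C'+A\deg C'
\]
with $A$ independent of $C$. If $N'_\varepsilon\ge0$ is a constant for
$(X',D')$, we may therefore take
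$N_\varepsilon=N'_\varepsilon+A+(1+\varepsilon)|S|$ for $(X,D)$.
\end{proof}

We may thus assume that $(X,D)$ is a stable family. The properties we need are
the following.
\begin{itemize}
\item[{\bf A1.}] At a point of $D\cap X_b$, a local equation of $D$ restricts to
a local coordinate on $X_b$. At a node of $X_b$, the surface $X$ is analytically
given by $xy=t^k$, where $k\ge1$ and $t$ is a coordinate on $B$ centered at $b$.
\item[{\bf A2.}] Let $F_b$ be the complement in $X_b$ of the nodes and the
points of $D$. By adjunction and stability, every connected component $R$ of
$F_b$ satisfies $-\chi(R)=L\cdot\ol R>0$.
\item[{\bf A3.}] $X$ is embedded in $\BP^d$ by $mL+\pi^*M$, for some $m>0$ and
some effective divisor $M$ on $B$.
\end{itemize}

\section{Proof of Theorem \ref{THM}}

\subsection{Poincar\'e metric}

A Riemann surface $R$ is hyperbolic if each of its components is covered by the
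unit disk $\BD$. We then write $\lambda_R$ for the area form of its complete
conformal metric of curvature $-1$, divided by $2\pi$. Real $2$-forms on a
Riemann surface are compared pointwise, using the complex orientation. We recall
three classical facts (see, e.g., \cite[Chapter 3]{H}).
\begin{itemize}
\item[{\bf P1.}] (Schwarz lemma) A holomorphic map $f:R\to R'$ of hyperbolic
surfaces satisfies $f^*\lambda_{R'}\le\lambda_R$, with equality if $f$ is an
unramified covering.
\item[{\bf P2.}] (Uniformization and Gauss--Bonnet) If $R$ is a compact
connected Riemann surface with finitely many points removed and $\chi(R)<0$,
then $R$ is hyperbolic and $\int_R\lambda_R=-\chi(R)$.
\item[{\bf P3.}] For such $R$, the metric is $|dz|/(|z|\log(1/|z|))$ in a
suitable coordinate at each puncture. Hence any real $2$-form that is smooth
across the punctures is at most $\lambda_R$ outside a compact subset of $R$.
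\end{itemize}
In particular, every $F_b$ is hyperbolic by A2.

Let $\theta$ be the Fubini--Study form on $\BP^d$, scaled so that lines have
area $1/m$. Tangent vectors to $\BP^d$ are measured by $|v|^2=\theta(v,iv)$. By
A2, A3 and P2,
\begin{equation}\label{E-THETA}
L\cdot C\le\int_{\wt C}\nu^*\theta
\qquad\text{and}\qquad
\int_R\theta=L\cdot\ol R=\int_R\lambda_R
\end{equation}
for every curve $C$ as in the theorem and every component $R$ of every $F_b$.

\subsection{Limits of holomorphic disks}

Fix finite sets $S_1\subset S_2\subset\cdots$ with dense union in $B$, such that
$|S_1|\ge3$ and all singular fibers lie over $S_1$. Put
\[
U_n=X\setminus\big(D\cup\pi^{-1}(S_n)\big).
\]

\begin{lem}\label{LEM-DISK}
Every sequence of holomorphic maps $f_n:\BD\to U_n$ has a subsequence converging
locally uniformly to a map $f:\BD\to X$. The limit is either constant or has its
image in a single $F_b$.
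\end{lem}

\begin{proof}
We first show that if a nonconstant map $f:\Omega\to X$ on a domain
$\Omega\subset\BC$ is a locally uniform limit of holomorphic maps $f_n$ into
$U_n$, along some sequence $n\to\infty$, then $f(\Omega)\subset F_b$ for some
$b$.

If $\pi\circ f$ were nonconstant, its image would be open and would contain a
point $s\in\bigcup S_n$. By Hurwitz's theorem, $\pi\circ f_n$ would take the
value $s$ for all large $n$, which is impossible. So $f(\Omega)$ lies in a fiber
$X_b$. Suppose that $f(z_0)\in D$, and let $x$ be a local equation of $D$ there.
The functions $x\circ f_n$ have no zeros near $z_0$, while $x(f(z_0))=0$. By
Hurwitz's theorem again, $x\circ f$ vanishes identically near $z_0$, so $f$ is
constant by A1, a contradiction. Suppose that $f(z_0)$ is a node $xy=t^k$. Then
$b\in S_1$, so $f_n$ avoids $X_b$ and neither $x\circ f_n$ nor $y\circ f_n$ has
a zero near $z_0$. Thus $x\circ f$ and $y\circ f$ both vanish identically near
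$z_0$, and $f$ is again constant. This proves that $f(\Omega)\subset F_b$.

By Arzel\`a--Ascoli, it now suffices to show that the derivatives $|f_n'|$ are
uniformly bounded on compact subsets of $\BD$. If not, there is $r<1$ such that
\[
a_n=\max_{|z|\le r}\,(r-|z|)\,|f_n'(z)|\to\infty
\]
along a subsequence. Let the maximum be attained at $z_n$, and put
\[
g_n(w)=f_n\big(z_n+w/|f_n'(z_n)|\big)\quad\text{for }|w|\le a_n/2.
\]
The argument $z$ of $f_n$ here satisfies $r-|z|\ge(r-|z_n|)/2$. Hence
$|g_n'|\le2$, while $|g_n'(0)|=1$. A subsequence of $g_n$ therefore converges to
a nonconstant holomorphic map $\BC\to X$. By the first part of the proof, its
image lies in some $F_b$. It then lifts to $\BD$, contradicting Liouville's
theorem.
\end{proof}

\subsection{Construction of the first Chern forms}

Fix $\varepsilon>0$ and let $\delta=\varepsilon/(3+\varepsilon)$, so that
$(1+2\delta)/(1-\delta)=1+\varepsilon$. By \eqref{E-THETA}, $\theta$ and the
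Poincar\'e form have the same integral on each component of $F_b$. Adding an
exact form to $\theta$ turns this into a pointwise inequality.

\begin{lem}\label{LEM-FORM}
For every $b\in B$, there is a smooth real $1$-form $\alpha_b$ on $\BP^d$ such
that
\[
(\theta+d\alpha_b)\big|_{F_b}\le(1+\delta)\lambda_{F_b}.
\]
\end{lem}

\begin{proof}
Let $R$ be a component of $F_b$. The form $\theta$ is smooth on the
normalization of $\ol R$, so $\theta\le\lambda_R$ outside a compact subset of
$R$ by P3. Take a smooth function $\psi:R\to[0,1]$ with compact support, equal
to $1$ on this subset. By \eqref{E-THETA}, we can choose it equal to $1$ on so
large a set that
\[
c=\int_R\psi\,\theta\Big/\int_R\psi\,\lambda_R\le1+\delta.
\]
The form $\psi\,(c\lambda_R-\theta)$ has compact support and integral zero.
Since $R$ is connected, it equals $d\alpha$ for a smooth real $1$-form $\alpha$
with compact support in $R$. Then
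\[
\theta+d\alpha=(1-\psi)\,\theta+c\,\psi\,\lambda_R\le(1+\delta)\lambda_R.
\]
Doing this on all components gives a $1$-form with compact support on $F_b$. As
$F_b$ is a locally closed submanifold of $\BP^d$, this form is the restriction
of a smooth form $\alpha_b$ on $\BP^d$.
\end{proof}

Almost the same inequality holds on all holomorphic curves in $U_n$ near $X_b$,
once $n$ is large.

\begin{lem}\label{LEM-KEY}
For every $b\in B$, there are an open neighborhood $V_b$ of $b$ and an integer
$n_b$ such that every holomorphic map $h:R\to U_{n_b}$ from a hyperbolic Riemann
surface satisfies
\[
h^*(\theta+d\alpha_b)\le(1+2\delta)\lambda_R
\quad\text{on }(\pi\circ h)^{-1}(V_b).
\]
\end{lem}

Let us first deduce the theorem. Cover $B$ by finitely many of these
neighborhoods $V_{b_j}$, and write $\alpha_j=\alpha_{b_j}$ and
$n=\max_j n_{b_j}$. Let $\{\rho_j\}$ be a smooth partition of unity on $B$
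subordinate to this cover, and let $\kappa$ be an area form on $B$ of total area
$1$. None of these choices involves $C$.

Now let $C$ be a curve as in the theorem. We pull all functions and forms back
to $\wt C$ without changing notation. By Stokes' theorem,
\begin{equation}\label{E-STOKES}
\int_{\wt C}\theta
=\sum_j\int_{\wt C}\rho_j\,(\theta+d\alpha_j)
+\sum_j\int_{\wt C}d\rho_j\wedge\alpha_j.
\end{equation}
The surface $R=C_{S_n}$ has at least three punctures, so it is hyperbolic, and
$\nu$ maps it into $U_n\subset U_{n_{b_j}}$ for every $j$. By Lemma
\ref{LEM-KEY}, P2 and \eqref{E-CHI},
\begin{equation}\label{E-MAIN}
\sum_j\int_{\wt C}\rho_j\,(\theta+d\alpha_j)
\le(1+2\delta)\int_R\lambda_R
\le(1+2\delta)\big(e(C)+|S_n|\deg C\big).
\end{equation}
For a tangent vector $v$ to $\wt C$, put $|v|^2=\theta(v,iv)$ and
$|v|_B^2=\kappa(v,iv)$. The forms $\alpha_j$ are bounded on $\BP^d$ and the
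forms $d\rho_j$ are bounded on $B$. So there is a constant $K$, independent of
$C$, such that
\begin{equation}\label{E-AMGM}
\sum_j(d\rho_j\wedge\alpha_j)(v,iv)\le K\,|v|\,|v|_B
\le\delta\,|v|^2+\frac{K^2}{4\delta}\,|v|_B^2.
\end{equation}
Since $\int_{\wt C}\kappa=\deg C$, we obtain from
\eqref{E-STOKES}--\eqref{E-AMGM} that
\[
(1-\delta)\int_{\wt C}\theta
\le(1+2\delta)\big(e(C)+|S_n|\deg C\big)+\frac{K^2}{4\delta}\deg C.
\]
In view of \eqref{E-THETA} and the choice of $\delta$, this is \eqref{E-THM}
with
\[
N_\varepsilon=(1+\varepsilon)|S_n|+\frac{K^2}{4\delta(1-\delta)}.
\]
Only the proof of Lemma \ref{LEM-KEY} is left.

\begin{proof}[Proof of Lemma \ref{LEM-KEY}]
Write $\omega=\theta+d\alpha_b$ and suppose that the lemma fails at $b$. Then
there are holomorphic maps $h_n:R_n\to U_n$ and points $q_n\in R_n$, with
$\pi(h_n(q_n))\to b$, such that the inequality fails at $q_n$. Compose $h_n$
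with a universal covering of the component of $q_n$ that sends $0\in\BD$ to
$q_n$. By P1, we get maps $f_n:\BD\to U_n$ with
\[
\pi(f_n(0))\to b
\quad\text{and}\quad
f_n^*\omega>(1+2\delta)\lambda_\BD\ \text{ at }0.
\]
By Lemma \ref{LEM-DISK}, a subsequence converges to a map $f:\BD\to X$. The
derivatives converge as well, and $\omega$ is smooth on $\BP^d$, so
$f^*\omega\ge(1+2\delta)\lambda_\BD$ at $0$. In particular, $f$ is not constant.
Since $\pi(f(0))=b$, it maps $\BD$ into $F_b$. But then Lemma \ref{LEM-FORM} and
the Schwarz lemma give
\[
f^*\omega\le(1+\delta)f^*\lambda_{F_b}\le(1+\delta)\lambda_\BD,
\]
a contradiction.
\end{proof}

\end{document}
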